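# A short proof of the Lin–Niu bounds for hypergraph Erdős–Rogers functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Niu used hypergraph containers to prove that $f^{(3)}_{s,s+1}(n)=O(\log n/\log\log n)$ for $s\ge3$. They deduced that $f^{(4)}_{s,s+1}(n)\le\exp(O(\log\log n/\log\log\log n))$ for $s\ge4$, answering a question of Conlon, Fox and Sudakov. We give a short, self-contained proof of both bounds. The main step labels pairs of vertices by random words. It needs only the pigeonhole principle, one expectation estimate and Azuma's inequality.

## 1. Introduction

Let $K_s^{(k)}$ be the complete $k$-uniform hypergraph ($k$-graph) on $s$ vertices. The Erdős–Rogers function $f^{(k)}_{s,s+1}(n)$ is the largest $m$ such that every $K^{(k)}_{s+1}$-free $k$-graph on $n$ vertices has $m$ vertices spanning no $K_s^{(k)}$. Thus $f^{(k)}_{s,s+1}(n)<t$ if some $K^{(k)}_{s+1}$-free $k$-graph on $n$ vertices has a $K_s^{(k)}$ in every set of $t$ vertices. Logarithms are natural unless a base is shown.

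We give a new proof of the two main theorems of Lin and Niu [12].

**Theorem 1.** *For every $s\ge3$ there is a constant $C_s$ such that, for all large $n$,*
$$f^{(3)}_{s,s+1}(n)\le C_s\frac{\log n}{\log\log n}.$$

**Theorem 2.** *For every $s\ge4$ there is a constant $C_s$ such that, for all large $n$,*
$$f^{(4)}_{s,s+1}(n)\le\exp\Big(C_s\frac{\log\log n}{\log\log\log n}\Big).$$
*In particular, $f^{(4)}_{s,s+1}(n)=(\log n)^{o(1)}$.*

### Previous results

Dudek and Mubayi [6] proved that $f^{(k)}_{s,s+1}(n)=O((\log n)^{1/(k-2)})$. Conlon, Fox and Sudakov [4] proved the lower bounds $(\log n)^{1/3-o(1)}$ for $k=3$ and $(\log\log n)^{1/3-o(1)}$ for $k=4$. In [5] they asked whether $f^{(4)}_{s,s+1}(n)=(\log n)^{o(1)}$.

The cases $s=k$ concern independent sets and were known before [12]. Theorem 1 for $s=3$ is due to Conlon, Fox and Sudakov [3]. Fox and He [10] strengthened it to 3-graphs with at most two edges on any four vertices, and Mulrenin and Pohoata [13] recently gave a short proof of that result. For $s=4$, recent lower bounds on the Ramsey number $r_4(5,n)$ give a bound polynomial in $\log\log n$, which is stronger than Theorem 2; see [9].

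For general $s$, the only previous proof of Theorems 1 and 2 that we know is the one in [12]. It builds a random $K_s$-free graph of colours by Janson's inequality and deletion. It then encodes bad colourings as independent sets of an auxiliary $\big(\binom s2-1\big)$-graph and estimates the codegrees. Finally, it counts these independent sets by iterating the hypergraph container theorem and applying supersaturation. This gives Theorem 1, and a stepping-up argument gives Theorem 2.

### What is new

Our contribution is the proof of Theorem 1 in Section 2, which uses none of these steps. The colours are words of length $d$, and two colours are compatible if they agree in few positions.

The idea is as follows. A set of $t$ vertices carries about $dt^2$ random letters. For $d$ up to a small multiple of $\log t$, it contains on average $\Omega(t^2)$ cliques that share no words, each of which can be destroyed only by changing $\Omega(d)$ letters. Azuma's inequality then bounds the probability of having no clique by
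$$\exp\Big(-\Omega\Big(\frac{(dt^2)^2}{dt^2}\Big)\Big)=\exp(-\Omega(dt^2)).$$
The factor $d\asymp\log t$ is exactly the gain over the Dudek–Mubayi bound.

The same proof gives a stronger statement, in which every vertex link is $K_s$-free. In that form the bound is tight (Section 4).

Several ingredients are borrowed. Colouring pairs by the vertices of a clique-free graph comes from [3], the use of $s-1$ symbols from [6], and the symmetric rule on ordered pairs from [10]. Our graph on words is a discrete analogue of the sphere graph of Erdős and Rogers [7]. Combining a packing of cliques with a martingale inequality is an idea of Bollobás [2]; see also [1, Chapter 7]. Section 3 uses the same Erdős–Hajnal stepping-up construction as [12] (see [11, §4.7]), with a shorter verification.

## 2. The 3-uniform bound

We use the following standard form of Azuma's inequality, and include its proof for completeness.

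**Lemma 3.** *Let $D\ge0$ be a function of $m$ independent random variables, each taking finitely many values. Suppose that changing one variable changes $D$ by at most $1$. Then*
$$\Pr(D=0)\le\exp\big(-(\mathbb ED)^2/(2m)\big).$$

*Proof.* Reveal the variables one at a time, and let $Y_i$ be the change in the conditional expectation of $D$ at step $i$. Then $|Y_i|\le1$, and $Y_i$ has mean zero given the past. By convexity, $\mathbb E(e^{-\lambda Y_i}\mid\text{past})\le\cosh\lambda\le e^{\lambda^2/2}$. Hence $\Pr(D=0)\le\mathbb Ee^{-\lambda D}\le e^{-\lambda\mathbb ED+m\lambda^2/2}$. Take $\lambda=\mathbb ED/m$. ∎

The *link* of a vertex $x$ in a 3-graph is the graph of pairs $yz$ for which $xyz$ is an edge. A 3-graph whose links are all $K_s$-free is $K^{(3)}_{s+1}$-free.

**Proposition 4.** *Let $s\ge3$ and $c=1/(8s^{2s+10})$. Let $d,t,n$ be positive integers with $t\ge e^{s^2d}$ and $n\le e^{cdt}$. Then there is a 3-graph on $n$ vertices in which every link is $K_s$-free and every set of $t$ vertices contains a $K_s^{(3)}$.*

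*Proof.* **The construction.** A *word* is an element of $\{1,\dots,s-1\}^d$. Two words are *far* if they agree in fewer than $d/s^2$ positions.

No $s$ words are pairwise far. Indeed, in each position two of them have the same letter, so some two of them agree in at least $d/\binom s2\ge d/s^2$ positions.

For each ordered pair $(x,y)$ of distinct vertices, choose a word $w_{xy}$ uniformly and independently. Let $G$ be the 3-graph in which $xyz$ is an edge if and only if each of the three pairs
$$(w_{xy},w_{xz}),\qquad(w_{yx},w_{yz}),\qquad(w_{zx},w_{zy})$$
is far. A $K_s$ in the link of $x$ would give $s$ pairwise far words $w_{xy}$. So every link is $K_s$-free.

Fix a set $T$ of $t$ vertices. The induced 3-graph $G[T]$ is determined by $dt(t-1)$ independent letters. Let $D$ be the least number of these letters that must be changed to make $G[T]$ free of $K_s^{(3)}$. This is well defined, since making all letters equal removes all edges. Changing one letter changes $D$ by at most $1$, and $D=0$ exactly when $T$ contains no $K_s^{(3)}$. We now bound $\mathbb ED$ from below.

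**Perfect sets.** Call an $s$-set $S\subseteq T$ *perfect* if, for every $x\in S$ and every position $i$, the $s-1$ letters $w_{xy}(i)$ with $y\in S\setminus\{x\}$ are distinct. Since $r!\ge(r/e)^r$, this has probability
$$p=\Big(\frac{(s-1)!}{(s-1)^{s-1}}\Big)^{sd}\ge e^{-s^2d}\ge\frac1t.$$
By the symmetry of the alphabet, the probability is still $p$ if we condition on the values of $w_{xy}$ and $w_{yx}$ for one pair $x,y\in S$. Two $s$-sets with intersection $\{x,y\}$ share only these two words. So they are both perfect with probability $p^2$.

**Packing perfect sets.** Mark each $s$-subset of $T$, independently of everything else, with probability
$$\theta=\frac1{s^3p\,t^{s-2}}\le1.$$
Let $\mathcal P$ be the family of marked perfect sets that meet every other marked perfect set in at most one vertex.

Condition on a given set $S$ being marked and perfect. At most $\binom s2t^{s-2}$ sets meet $S$ in exactly two vertices, and each is marked and perfect with probability $\theta p$. At most $\binom s3t^{s-3}$ other sets meet $S$ in three or more vertices, and each is marked with probability $\theta\le\theta pt$. So the conditional probability that $S\notin\mathcal P$ is at most
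$$\Big(\binom s2+\binom s3\Big)\theta p\,t^{s-2}=\frac1{s^3}\binom{s+1}3\le\frac12.$$
Using $\binom ts\ge(t/s)^s$, we obtain
$$\mathbb E|\mathcal P|\ge\frac12\binom ts\theta p\ge\frac{t^2}{2s^{s+3}}.$$

**Destroying the cliques.** Suppose that letters are changed so that $T$ contains no $K_s^{(3)}$. Then each $S\in\mathcal P$ contains distinct vertices $x,y,z$ for which $w_{xy}$ and $w_{xz}$ now agree in at least $d/s^2$ positions. Originally these two words agreed nowhere, so at least $d/s^2$ of their letters were changed. Distinct members of $\mathcal P$ share no words. Therefore $D\ge|\mathcal P|\,d/s^2$, and
$$\mathbb ED\ge\frac{dt^2}{2s^{s+5}}.$$

Lemma 3, with $m\le dt^2$, now gives $\Pr(D=0)\le e^{-cdt^2}$. The expected number of $t$-sets containing no $K_s^{(3)}$ is therefore at most
$$\binom nte^{-cdt^2}<\big(ne^{-cdt}\big)^t\le1.$$
So for some choice of the words there is no such set. ∎

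*Proof of Theorem 1.* Take
$$d=\Big\lfloor\frac{\log\log n}{2s^2}\Big\rfloor,\qquad t=\Big\lceil\frac{\log n}{cd}\Big\rceil.$$
For large $n$ we have $d\ge1$, $e^{s^2d}\le\sqrt{\log n}\le t$ and $n\le e^{cdt}$. Proposition 4 gives $f^{(3)}_{s,s+1}(n)<t=O_s(\log n/\log\log n)$. ∎

## 3. The 4-uniform bound

*Proof of Theorem 2.* Let $N=\lceil\log_2n\rceil$. By Theorem 1, there is a $K_s^{(3)}$-free 3-graph $G$ on $\{1,\dots,N\}$ in which every $t$-set contains a $K_{s-1}^{(3)}$, where
$$t=O_s\Big(\frac{\log N}{\log\log N}\Big)=O_s\Big(\frac{\log\log n}{\log\log\log n}\Big).$$
We construct a $K_{s+1}^{(4)}$-free 4-graph $H$ on $\{0,1\}^N$ in which every set of $4^t$ vertices contains a $K_s^{(4)}$. Restricting $H$ to any $n$ vertices then gives $f^{(4)}_{s,s+1}(n)<4^t$, as required.

**Chains.** Order $\{0,1\}^N$ lexicographically, and let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. If $x<y<z$, then $y$ has a $1$ in coordinate $\delta(x,y)$ and a $0$ in coordinate $\delta(y,z)$. These coordinates are therefore distinct, and
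$$\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.\tag{1}$$

Call a set $\{x_0<\dots<x_\ell\}$ a *chain* if the sequence $\delta_i=\delta(x_{i-1},x_i)$, $1\le i\le\ell$, is strictly monotone. Its *trace* is the set $\{\delta_1,\dots,\delta_\ell\}$. The edges of $H$ are the four-element chains whose trace is an edge of $G$.

By (1), deleting a vertex from a chain deletes one term of its sequence. Any term $\delta_i$ can be deleted in this way: remove $x_{i-1}$ if the sequence increases, and $x_i$ if it decreases. Repeating this gives:

> (∗) The nonempty subsets of a chain are chains, and their traces are exactly the subsets of its trace. In particular, a chain with at least four elements is a clique of $H$ if and only if its trace is a clique of $G$.

**There is no $K_{s+1}^{(4)}$ in $H$.** Suppose that $x_0<\dots<x_s$ form a clique. Then any three consecutive terms of $\delta_1,\dots,\delta_s$ are strictly monotone. Successive triples overlap in two terms, so the whole sequence is strictly monotone. By (∗), its terms form a $K_s^{(3)}$ in $G$, a contradiction.

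**Every set $A_0$ of $4^t$ vertices contains a $K_s^{(4)}$.** For $i=1,\dots,2t$, let $j_i$ be the first coordinate that is not constant on $A_{i-1}$, and split $A_{i-1}$ into two parts according to this coordinate. Let $A_i$ be a largest part, and pick $y_i$ in the other part. All these steps are possible because $|A_i|\ge2^{2t-i}$. Finally, pick $z\in A_{2t}$.

We have $j_1<\dots<j_{2t}$, and $\delta(y_i,x)=j_i$ for all $x\in A_i$. Each $y_i$ lies either below all of $A_i$ or above all of $A_i$. Choose indices $i_1<\dots<i_t$ of the same kind. Then
$$y_{i_1}<\dots<y_{i_t}<z\qquad\text{or}\qquad z<y_{i_t}<\dots<y_{i_1}.$$
In both cases these vertices form a chain with trace $\{j_{i_1},\dots,j_{i_t}\}$. This $t$-set contains a $K_{s-1}^{(3)}$ of $G$. By (∗), that clique is the trace of an $s$-element subchain, which is a $K_s^{(4)}$ of $H$. ∎

## 4. Remarks

**Tightness for links.** Fox and He [10, Theorem 1.4] proved that, for $s,m\ge3$, every 3-graph on at least $(2m)^{sm}$ vertices whose links are $K_s$-free has an independent set of size $m$. Combined with Proposition 4, this gives the following.

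**Corollary 5.** *Fix $s\ge3$. Among $n$-vertex 3-graphs whose links are all $K_s$-free, the minimum size of a largest $K_s^{(3)}$-free vertex set is $\Theta_s(\log n/\log\log n)$.*

For $s=3$, the condition on links says that any four vertices span at most two edges. So Proposition 4 also reproves the theorem of Fox and He mentioned in the introduction.

**Higher uniformities.** Lin and Niu combine Theorem 2 for $s=5$ with stepping-up recursions of Fan, Hu, Lin and Lu [8]. For $k\ge5$ they obtain
$$f^{(k)}_{k+1,k+2}(n)\le\exp\Big(C_k\frac{\log_{(k-2)}n}{\log_{(k-1)}n}\Big),$$
where $\log_{(j)}$ is the $j$-fold iterated logarithm. That deduction uses Theorem 2 only through its statement, so it applies unchanged with the proof given here.
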